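\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\TT}{{\mathbb{T}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\hX}{{\widehat{\mathcal X}}}
\newcommand{\hY}{{\widehat Y}}
\newcommand{\tY}{{\widetilde Y}}
\newcommand{\T}{\Theta}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[The doubling map and the zero section]{The doubling map, and the zero section of the universal semiabelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Grushevsky--Zakharov formula for the class of the zero section in the rational Chow ring of the universal family over Mumford's partial compactification of $\calA_g$. A single blow-up resolves multiplication by two on this family. Up to a scalar, the zero section is the only class of codimension $g$ fixed by the resulting pushforward operator, and the formula then follows from the duplication identity for Bernoulli numbers.
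\end{abstract}
\maketitle

\section*{Introduction}
Let $\calX_g\to\calA_g$ be the universal family of complex principally polarized abelian varieties (ppav), and let $\T$ be the symmetric theta class, trivialized along the zero section. It follows from the work of Beauville \cite{beauville} and of Deninger and Murre \cite{denmur} that the zero section has class $\T^g/g!$ in the rational Chow ring. Indeed, both classes have degree one on the fibers, both are fixed by pushforward under multiplication by two, and these two properties determine a class of codimension $g$. Pulling this identity back to the moduli space of curves of compact type gives Hain's formula \cite{hain} for the double ramification cycle.

The family extends to a family $\calX_g'\to\calA_g'$ over Mumford's partial compactification \cite{mumford}, where the identity acquires boundary terms. These were found by Grushevsky and Zakharov \cite{grza}. They determine all relations among three divisor classes on $\calX_{g-1}\times_{\calA_{g-1}}\calX_{g-1}$, and use these, together with a computer evaluation of a sum, to verify their formula after pullback to the normalized boundary. This leaves open the possibility that the two sides differ by a class which is supported on the boundary and pulls back to zero.

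Bae, Molcho, and Pixton \cite{bmp} computed the class of the zero section away from the singular points of the fibers. The only complete proof on all of $\calX_g'$ that we know is the recent one by Bae, Feusi, Iribar L\'opez, and Molcho \cite{bfim}, who also point out an oversight in the original argument. Their proof starts from the Fourier--Mukai autoequivalence of $\calX_g'$ constructed in \cite{bmp}, and applies singular Riemann--Roch to the transform of the theta bundle. To extract the zero section from the resulting identity, they bound the weights of tautological classes under the rational multiplication by $N$ maps on resolved fiber powers of $\calX_g'$, using logarithmic abelian schemes and Brion's formula. They then analyze the contribution of the codimension two stratum, and finally match their formula with that of \cite{grza}. Their paper works over a general field and proves a good deal more, including a weight decomposition of the motive of $\calX_g'$, which is deduced from the formula.

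In this paper we show that the argument recalled in the first paragraph works directly on $\calX_g'$. Multiplication by two becomes a finite morphism once the singular locus of the boundary is blown up, and so it defines a pushforward operator on the Chow groups. This operator fixes no non-zero class of codimension $g$ supported on the boundary, and it acts on polynomials in the natural classes by an explicit linear substitution. It then suffices to write down one polynomial that is fixed. The only inputs are Mumford's construction of the family, the Chow groups of a blow-up, and the theorem of Deninger and Murre for abelian schemes. No result of \cite{grza}, \cite{bmp}, or \cite{bfim} is used.

The idea of letting resolved multiplication maps act on the Chow groups of $\calX_g'$ appears in \cite{bfim}; see also \cite{bbhj} for a related study of the theta divisor. What is new here is a direct proof that invariance under one such map characterizes the zero section, and the derivation of the formula from this characterization.

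\section{Statement of results}
Let $Z_g'\in A^g(\calX_g')$ be the class of the zero section, where Chow groups are taken with rational coefficients. We keep the notation $\T$ for the extension of the theta class to $\calX_g'$ that is trivial along the zero section. Let $D\in A^1(\calX_g')$ be the class of the boundary $\calX_g'\setminus\calX_g$, and let $\Delta$ denote both the singular locus of the boundary (the gluing locus) and its class in $A^2(\calX_g')$. The Bernoulli numbers are defined by $\sum B_nu^n/n!=u/(e^u-1)$, and $(-1)!!=1$. We prove the formula stated in \cite[Theorem 1.1]{grza}.

\begin{thm}\label{thm:main}
For every $g\ge1$, the identity
\begin{equation}\label{eq:main}
Z_g'=\sum_{a+b+2c=g}\alpha_{a,b,c}\,(\T-D/8)^aD^b(\Delta-2\T D)^c
\end{equation}
holds in $A^g(\calX_g')$, with the positive coefficients
\begin{equation}\label{eq:alpha}
\alpha_{a,b,c}=\frac{(-1)^{b+c+1}(2^{-b-c}-2^{1-3b-3c})(2a+2b+2c-1)!!\,B_{2b+2c}}{(2a+2c-1)!!\,(2b+2c-1)!!\,a!\,b!\,c!}.
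\end{equation}
\end{thm}

\begin{rem}
We first obtain the formula in a closed form. Let $x,y$ be formal variables with $x+y=D$ and $xy=\Delta$, and let $\calB$ be the linear operator on polynomials in $s$ that replaces $s^n$ by $B_n$. Then
\begin{equation}\label{eq:closed}
Z_g'=\frac1{g!}\,\calB\left[\left(\T-\frac{(s+1)^2x+s^2y}{2}\right)^{g}\right].
\end{equation}
Expanding in powers of $s+1/2$ gives \eqref{eq:main}. Expanding in powers of $x$ and $y$ instead gives the coefficients that appear in \cite[Theorem A]{bfim}, so \eqref{eq:closed} should be regarded as a compact way of writing that formula, which is in turn closely related to Pixton's formula on the Picard stack \cite{bhpss}.
\end{rem}

Let $p:\hX\to\calX_g'$ be the blow-up along $\Delta$. We will see that multiplication by two on $\calX_g$ extends to a finite morphism $m:\hX\to\calX_g'$, which we call the {\it doubling map}. We set
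$$
\Phi:=m_*p^*:A^*(\calX_g')\to A^*(\calX_g').
$$
Theorem~\ref{thm:main} is deduced from the following characterization.

\begin{thm}\label{thm:unique}
The zero section $Z_g'$ is the unique class in $A^g(\calX_g')$ that is fixed by $\Phi$ and has degree one on the smooth fibers of $\calX_g'\to\calA_g'$.
\end{thm}

\medskip
Section~\ref{sec:notation} recalls the construction of $\calX_g'$ and the theorem of Deninger and Murre. In Section~\ref{sec:doubling} we construct the doubling map and compute its effect on $\T$, $D$, and $\Delta$. Theorem~\ref{thm:unique} is proved in Section~\ref{sec:invariant}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\section{Notation and known results}\label{sec:notation}
We work over $\CC$. Both $\calA_g'$ and $\calX_g'$ are smooth Deligne--Mumford stacks, and the projection $\pi:\calX_g'\to\calA_g'$ is representable and proper. We use the standard properties of Chow groups \cite{fulton}, for which in the case of stacks we refer to \cite{vistoli}, \cite{kresch}. The classes $Z_g'$, $D$, and $\Delta$ are the fundamental classes of the corresponding reduced substacks, which agrees with the normalization in \cite{grza}. Zero sections are denoted by $e$, and multiplication by $n$ on an abelian scheme by $[n]$.

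We recall the classical description of the family near the boundary, see \cite{mumford72}, \cite{namikawa}, and \cite[\S1]{mumford}. Write a period matrix as $\left(\begin{smallmatrix}\Omega&\beta\\ \beta^t&\omega\end{smallmatrix}\right)$ and a point of $\CC^g$ as $(z,\zeta)$, where $\beta,z\in\CC^{g-1}$, and put $t=\exp(2\pi i\omega)$ and $w=\exp(2\pi i\zeta)$. Then $(\Omega,\beta,t)$ are local coordinates on the stack $\calA_g'$, in which the boundary is $t=0$. Let $\TT$ be the smooth toric surface glued from the planes $U_k=\CC^2$, $k\in\ZZ$, with coordinates
$$
x_k=t^{-k}w,\qquad y_k=t^{k+1}w^{-1},\qquad x_ky_k=t.
$$
Its fiber over $t=0$ is an infinite chain of projective lines $L_k$, where $x_k$ is a coordinate on $L_k$, and $L_k$ meets $L_{k+1}$ at the origin of $U_k$. Over a small coordinate neighborhood, $\calX_g'$ is the quotient of the corresponding open part of $\{(\Omega,\beta)\}\times\CC^{g-1}\times\TT$ by the free action
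\begin{equation}\label{eq:lattice}
(z,w)\mapsto\bigl(z+\mu+\Omega\lambda+k\beta,\ \exp(2\pi i\,\lambda\cdot\beta)\,t^kw\bigr)
\end{equation}
of $(\mu,\lambda,k)\in\ZZ^{g-1}\times\ZZ^{g-1}\times\ZZ$. In particular,
\begin{equation}\label{eq:shift}
\{z\}\times L_k\quad\text{is identified with}\quad\{z-k\beta\}\times L_0.
\end{equation}
In these charts the boundary $Y=\calX_g'\setminus\calX_g$ is $x_ky_k=0$, so $D$ is a pullback from $\calA_g'$. The locus $\Delta$ is $x_k=y_k=0$. The zero section is $(z,w)=(0,1)$, and it is disjoint from $\Delta$.

To parameterize the boundary globally by schemes, let $S$ be the total space of the universal ppav of dimension $g-1$ with a symplectic level three structure. This is a smooth irreducible quasi-projective variety with local coordinates $(\Omega,\beta)$, and it is a finite \'etale cover of the boundary of $\calA_g'$. Let $C\to S$ be the pullback of the universal ppav of dimension $g-1$, with fiber coordinate $z$, and let $\tau:C\to C$ be translation by the tautological section $\beta$. The normalization $\tY$ of $\calX_g'\times_{\calA_g'}S$ is a $\PP^1$-bundle $q:\tY\to C$, namely the projective completion of the Poincar\'e bundle, and its fibers are the lines $\{z\}\times L_0$. It has two disjoint sections $\sigma_0$ and $\sigma_\infty$, given by $w=0$ and $w=\infty$. The natural map $\nu:\tY\to\calX_g'$ is finite with image $Y$, and $\nu\sigma_0$ and $\nu\sigma_\infty$ induce finite \'etale covers $\delta_0,\delta_\infty:C\to\Delta$. In particular $Y$ and $\Delta$ are irreducible.

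We use three properties of $\T$. It satisfies $e^*\T=0$; its restriction to $\calX_g$ satisfies $[2]^*\T=4\T$; and $\nu^*\T$ has degree one on the fibers of $q$. The last property holds because classes from the base have degree zero on these fibers, while the limit of the theta divisor has the equation
$$
\vartheta(\Omega,z-\beta/2)+w\,\vartheta(\Omega,z+\beta/2)=0,
$$
which is linear in $w$.

Finally, we need the decomposition of the Chow groups of an abelian scheme. We state it for pushforwards, which amounts to transposing the projectors of Deninger and Murre.

\begin{thm}[{\cite[Theorem 3.1]{denmur}, see also \cite{kunnemann}}]\label{thm:DM}
Let $f:M\to N$ be an abelian scheme of relative dimension $d$ over a smooth connected quasi-projective variety. For each $i$ there is a decomposition
$$
A^i(M)=\bigoplus_{k=0}^{2d}A^i_{(k)}(M)
$$
such that $[n]_*$ acts on $A^i_{(k)}(M)$ by $n^k$ for all $n\in\ZZ$. In particular, for $n=0$, the projection onto $A^i_{(0)}(M)$ is $[0]_*=e_*f_*$.
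\end{thm}

We call $k$ the {\it weight}. The classes of weight $k$ form the $2^k$-eigenspace of $[2]_*$. Weight zero does not occur in codimension $i<d$, since $f_*$ vanishes there.

\section{The doubling map}\label{sec:doubling}
Let $j:E\to\hX$ be the exceptional divisor of $p$, let $\rho:E\to\Delta$ be the projection, and let $\hY$ be the proper transform of $Y$. We write $D$ also for $p^*D$, so that $D=\hY+2E$. Locally, $\hX$ is obtained by blowing up the origin of each $U_k$, and we denote by $E_k$ the resulting exceptional curve.

\begin{prop}\label{prop:m}
Multiplication by two on $\calX_g$ extends to a finite flat morphism $m:\hX\to\calX_g'$ over $\calA_g'$, of degree $4^g$. It maps $\{z\}\times E_k$ isomorphically onto $\{2z\}\times L_{2k+1}$, and it maps the proper transform of $\{z\}\times L_0$ onto $\{2z\}\times L_0$ by $w\mapsto w^2$.
\end{prop}
\begin{proof}
Multiplication by two is $(z,w)\mapsto(2z,w^2)$. The blow-up of $U_k$ is covered by two charts, with coordinates $(x_k,y_k/x_k)$ and $(x_k/y_k,y_k)$. The map $w\mapsto w^2$ sends them to $U_{2k}$ and $U_{2k+1}$ respectively, by
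\begin{equation}\label{eq:charts}
(x_{2k},y_{2k})=(x_k^2,\ y_k/x_k),\qquad (x_{2k+1},y_{2k+1})=(x_k/y_k,\ y_k^2).
\end{equation}
Our map intertwines the action \eqref{eq:lattice} of a lattice vector with the action of twice that vector, so it descends to a holomorphic extension $m$ of $[2]$. This extension is algebraic, because its graph is the closure of the graph of $[2]$. It is proper since $\hX$ is proper over $\calA_g'$, and so \eqref{eq:charts} shows that it is finite and flat. Its degree is that of $[2]$, and the statements about curves are read off from \eqref{eq:charts}.
\end{proof}

\begin{prop}\label{prop:classes}
We have $m^*D=D$, $m_*E=4^{g-1}D$, and
$$
p^*\Delta=E(D-E),\qquad m^*\Delta=2E(D-2E),\qquad m^*\T=4p^*\T-E.
$$
\end{prop}
\begin{proof}
The first equality holds because $D$ comes from the base. Over a boundary point, the map $E\to Y$ has degree one on the lines and degree $4^{g-1}$ in the variable $z$, which gives the second.

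The normal bundle $N_\Delta$ of $\Delta$ splits on the finite cover $C$ as the sum of the normal bundles of the two branches of $Y$. Hence $c_1(N_\Delta)=D|_\Delta$, and the key formula \cite[Proposition 6.7(a)]{fulton} gives $p^*\Delta=E(D-E)$. By \eqref{eq:charts}, the two local equations of $\Delta$ pull back under $m$ to equations of $2E$ and of $\hY$, so $m^*\Delta=2E\cdot\hY=2E(D-2E)$.

The class $m^*\T-4p^*\T$ vanishes on $\calX_g$, whose complement in $\hX$ has the two irreducible components $\hY$ and $E$. It is therefore equal to $aD+cE$ for some $a,c\in\QQ$. The zero section misses $E$ and is preserved by $m$, so restricting to it gives $a\,e^*D=0$, and thus $aD=\pi^*(a\,e^*D)=0$. On a curve $\{z\}\times E_k$ the classes $m^*\T$, $p^*\T$, and $E$ have degrees $1$, $0$, and $-1$. Hence $c=-1$.
\end{proof}

\section{Doubling-invariant classes}\label{sec:invariant}
In this section we prove Theorem~\ref{thm:unique}. For $\gamma\in A^i(C)$ put
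$$
\iota_1(\gamma):=\nu_*q^*\gamma\in A^{i+1}(\calX_g'),\qquad \iota_2(\gamma):=\nu_*\sigma_{0*}\gamma\in A^{i+2}(\calX_g').
$$
Pushforward under a finite surjective map is surjective on rational Chow groups. The localization sequence and the projective bundle formula for $q$ therefore give
\begin{equation}\label{eq:kernel}
\ker\bigl(A^g(\calX_g')\to A^g(\calX_g)\bigr)=\iota_1A^{g-1}(C)+\iota_2A^{g-2}(C).
\end{equation}
We compute $\Phi$ on the two summands. Geometrically, the total transform of a line $L_0$ is $E_{-1}+L_0+E_0$, and the doubling map takes this cycle to $L_{-1}+2L_0+L_1$.

\begin{prop}\label{prop:boundary}
Let $\Psi:=(\tau_*+2+\tau_*^{-1})\circ[2]_*$. For all $\gamma\in A^i(C)$ we have
$$
\Phi\iota_1(\gamma)=\iota_1(\Psi\gamma),\qquad \Phi\iota_2(\gamma)\equiv\iota_2([2]_*\gamma)\mod\iota_1A^{i+1}(C).
$$
\end{prop}
\begin{proof}
Every $\xi\in A^*(\hX)$ satisfies $p^*p_*\xi=\xi+j_*\rho^*\rho_*j^*\xi$. Indeed, by \cite[Proposition 6.7]{fulton} it is enough to check this for $\xi$ in the image of $p^*$, where $\rho_*j^*\xi=0$, and for $\xi=j_*\rho^*\kappa$, where $p_*\xi=0$ and $\rho_*j^*\xi=-\kappa$. Applying $m_*$, we get
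\begin{equation}\label{eq:blowup}
\Phi(p_*\xi)=m_*\xi+m_*j_*\rho^*(\rho_*j^*\xi).
\end{equation}
The scheme $\nu^{-1}(\Delta)$ is the Cartier divisor $\sigma_0(C)+\sigma_\infty(C)$. Thus $\nu$ lifts to a map $\hat\nu:\tY\to\hX$, and $\hat\nu^*E=\sigma_0(C)+\sigma_\infty(C)$.

Now consider three $\PP^1$-bundles over $C$ that map to $\hX$: the pullback of $E$ under $\delta_\infty$, the bundle $\tY$, and the pullback of $E$ under $\delta_0$. Their fibers over $z$ are $\{z\}\times E_{-1}$, $\{z\}\times L_0$, and $\{z\}\times E_0$. Each of them is mapped by $m$ onto $\calX_g'\times_{\calA_g'}S$, and, being smooth, maps to the normalization $\tY$. By Proposition~\ref{prop:m} and \eqref{eq:shift}, these three maps to $\tY$ cover the maps $z\mapsto 2z+\beta$, $2z$, and $2z-\beta$ of $C$, and have degrees $1$, $2$, and $1$ on every fiber. It follows that, already for cycles,
\begin{equation}\label{eq:three}
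\begin{aligned}
m_*j_*\rho^*\delta_{\infty*}\gamma&=\iota_1(\tau_*[2]_*\gamma),\\
m_*\hat\nu_*q^*\gamma&=2\,\iota_1([2]_*\gamma),\\
m_*j_*\rho^*\delta_{0*}\gamma&=\iota_1(\tau^{-1}_*[2]_*\gamma).
\end{aligned}
\end{equation}

For $\xi=\hat\nu_*q^*\gamma$ we have $p_*\xi=\iota_1(\gamma)$ and $\rho_*j^*\xi=\delta_{0*}\gamma+\delta_{\infty*}\gamma$. The right side of \eqref{eq:blowup} is then the sum of the three lines of \eqref{eq:three}, which proves the first formula.

For $\xi=\hat\nu_*\sigma_{0*}\gamma$ we have $p_*\xi=\iota_2(\gamma)$, and $m_*\xi=\iota_2([2]_*\gamma)$ because $w\mapsto w^2$ fixes $w=0$. Since $\delta_{0*}$ is surjective, the last line of \eqref{eq:three} shows that the remaining term of \eqref{eq:blowup} lies in the image of $\iota_1$. This proves the second formula.
\end{proof}

\begin{prop}\label{prop:eigen}
Let $R(u):=\prod_{k=1}^{2g}(u-2^k)$. Then $R([2]_*)=0$ on $A^{g-2}(C)$, and $R(\Psi)=0$ on $A^{g-1}(C)$.
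\end{prop}
\begin{proof}
The abelian scheme $C\to S$ has relative dimension $g-1$, so the weights on $A^{g-2}(C)$ lie between $1$ and $2g-2$. This gives the first statement.

For the second, recall that the Pontryagin product $\gamma*\gamma'$ is the pushforward of $\gamma\times_S\gamma'$ under addition. As $[2]$ is a homomorphism, $[2]_*$ respects this product, so weights add under it. We have
$$
\tau_*^{\pm1}\gamma-\gamma=\bigl((\pm\beta)_*[S]-e_*[S]\bigr)*\gamma.
$$
The first factor on the right pushes forward to zero on $S$, and so has no component of weight zero. Thus $\tau_*^{\pm1}-1$ strictly raises weights. Consequently $\Psi$ is triangular with respect to the weight decomposition, and its diagonal blocks are the scalars $4\cdot2^k$ for $0\le k\le 2g-2$. These are distinct roots of $R$, so $R(\Psi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
The zero section is disjoint from $\Delta$, and $m$ maps its lift to $\hX$ isomorphically onto it. Hence $\Phi Z_g'=Z_g'$. It remains to show that a class $W\in A^g(\calX_g')$ that is fixed by $\Phi$ and has degree zero on the smooth fibers must vanish.

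Over $\calA_g$ the operator $\Phi$ is $[2]_*$. Let $W'$ be the pullback of $W$ to the universal abelian scheme $f$ over the moduli space of ppav of dimension $g$ with level three structure. Then $[2]_*W'=W'$, so $W'=e_*f_*W'$ by Theorem~\ref{thm:DM}, and this is zero by the assumption on the degree. Pullback under a finite \'etale cover is injective, so $W$ vanishes on $\calX_g$.

Thus $W$ lies in the group \eqref{eq:kernel}. By Propositions~\ref{prop:boundary} and~\ref{prop:eigen}, the operator $R(\Phi)$ maps this group into $\iota_1A^{g-1}(C)$, and it annihilates $\iota_1A^{g-1}(C)$. Therefore $R(1)^2W=R(\Phi)^2W=0$. Since $R(1)\ne0$, we get $W=0$.
\end{proof}

\section{Class of the zero section}\label{sec:main}
A polynomial $F(\T,x,y)$ that is symmetric in $x$ and $y$ defines a class on $\calX_g'$, by setting $x+y=D$ and $xy=\Delta$. We denote this class by $F$ as well. For an arbitrary polynomial $G$, let $G^{\mathrm{sym}}:=\frac12\bigl(G(\T,x,y)+G(\T,y,x)\bigr)$.

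\begin{prop}\label{prop:subst}
If $F(\T,x,y)$ is symmetric in $x$ and $y$, then
$$
\Phi F=4^g\,F\left(\frac\T4+\frac x8,\ \frac x2,\ y+\frac x2\right)^{\mathrm{sym}}.
$$
\end{prop}
\begin{proof}
For any polynomial $G$, put $\widehat G:=G(m^*\T,2E,D-2E)\in A^*(\hX)$. If $G$ is symmetric, then $\widehat G=m^*G$ by Proposition~\ref{prop:classes}. In general $G=G^{\mathrm{sym}}+(x-y)H$ with $H$ symmetric, so that
$$
\widehat G=m^*G^{\mathrm{sym}}+(4E-D)\,m^*H.
$$
Since $m_*(4E-D)=4^gD-4^gD=0$, the projection formula gives $m_*\widehat G=4^gG^{\mathrm{sym}}$. On the other hand, Proposition~\ref{prop:classes} shows that $p^*F=F(p^*\T,E,D-E)$ and $p^*\T=(m^*\T+E)/4$. Thus $p^*F=\widehat G$ for $G=F(\T/4+x/8,\,x/2,\,y+x/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every polynomial $h(s)$ we have
\begin{equation}\label{eq:bernoulli}
\calB[h(-1-s)]=\calB[h(s)],\qquad \calB[h(2s)+h(-1-2s)]=2\,\calB[h(s)].
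\end{equation}
Indeed, it suffices to check this on the generating series $h(s)=e^{su}$, for which $\calB[e^{su}]=u/(e^u-1)$ and the two identities read
$$
\frac{-ue^{-u}}{e^{-u}-1}=\frac u{e^u-1},\qquad\frac{2u(1+e^u)}{e^{2u}-1}=\frac{2u}{e^u-1}.
$$
Define
$$
\psi(s):=\T-\frac{(s+1)^2x+s^2y}2,\qquad F_g:=\frac1{g!}\,\calB[\psi(s)^g].
$$
Exchanging $x$ and $y$ turns $\psi(s)$ into $\psi(-1-s)$, so $F_g$ is symmetric by \eqref{eq:bernoulli}. The substitution of Proposition~\ref{prop:subst} turns $4\psi(s)$ into
$$
\T+\frac x2-(s+1)^2x-s^2(2y+x)=\psi(2s).
$$
Therefore, by \eqref{eq:bernoulli} again,
$$
\Phi F_g=\frac1{2\,g!}\,\calB\bigl[\psi(2s)^g+\psi(-1-2s)^g\bigr]=F_g.
$$
On a smooth fiber $F_g$ restricts to $\T^g/g!$, which has degree one. Theorem~\ref{thm:unique} now gives $Z_g'=F_g$, which is \eqref{eq:closed}.

It remains to expand the polynomial $F_g$ in the variables $\theta:=\T-D/8$, $D$, and $Q:=\Delta-2\T D$. We have
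$$
\psi(s)=\theta+\frac{y-x}2\Bigl(s+\frac12\Bigr)-\frac D2\Bigl(s+\frac12\Bigr)^2,\qquad\Bigl(\frac{y-x}2\Bigr)^2=-Q-2\theta D.
$$
The identity $ue^{u/2}/(e^u-1)=u/(e^{u/2}-1)-u/(e^u-1)$ shows that
$$
B_n':=\calB[(s+1/2)^n]=(2^{1-n}-1)B_n,
$$
which is zero for odd $n$. By the multinomial theorem,
$$
F_g=\sum_{i+2l+k=g}B'_{2l+2k}\,\frac{\theta^i\,(-Q-2\theta D)^l\,(-D/2)^k}{i!\,(2l)!\,k!}.
$$
The monomial $\theta^aD^bQ^c$ comes from the terms $(i,l,k)=(a-r,c+r,b-r)$ with $0\le r\le\min(a,b)$. Its coefficient is $(-1)^{b+c}B'_{2b+2c}\,\Sigma$, where
$$
\Sigma=\sum_r\binom{c+r}r\frac{2^{2r-b}}{(a-r)!\,(2c+2r)!\,(b-r)!}.
$$
Put $P_n:=\frac12\cdot\frac32\cdots(n-\frac12)=(2n-1)!!/2^n$. Then $(2n)!=4^nn!\,P_n$, and $\binom{n-1/2}{k}=P_n/(k!\,P_{n-k})$ for $0\le k\le n$. Vandermonde's identity gives
\begin{align*}
\Sigma&=\frac{2^{-b-2c}}{a!\,c!\,P_{b+c}}\sum_r\binom ar\binom{b+c-\frac12}{b-r}
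=\frac{2^{-b-2c}}{a!\,c!\,P_{b+c}}\binom{a+b+c-\frac12}b\\
&=\frac{2^{-b-c}\,(2a+2b+2c-1)!!}{(2a+2c-1)!!\,(2b+2c-1)!!\,a!\,b!\,c!}.
\end{align*}
Multiplying by $(-1)^{b+c}(2^{1-2b-2c}-1)B_{2b+2c}$, we obtain \eqref{eq:alpha}. The coefficients are positive because $\Sigma>0$ and $(-1)^nB_{2n}'>0$ for all $n\ge0$.
\end{proof}

\begin{rem}
The coefficients $\eta_{a,b,c}$ of the monomials $\T^aD^b\Delta^c$ in $F_g$, which are computed in \cite{grza} with computer algebra, follow at once. Since $\partial F_g/\partial\T=F_{g-1}$, we have $\eta_{a,b,c}=\eta_{0,b,c}/a!$, and setting $\T=0$ on the right side of \eqref{eq:main} gives
$$
\eta_{a,b,c}=\frac1{a!}\sum_{k=0}^b\Bigl(-\frac18\Bigr)^{b-k}\alpha_{b-k,k,c}.
$$
Only the terms with $c=0$ enter the application in \cite{grza} to the double ramification cycle. For these, setting $x=0$ in $F_g$ gives $\eta_{a,b,0}=(-1)^bB_{2b}/(2^b\,a!\,b!)$. In the first two cases the formula reads
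$$
Z_1'=\T-\frac D{12},\qquad Z_2'=\frac{\T^2}2-\frac{\T D}{12}-\frac{D^2}{240}+\frac\Delta{24}.
$$
\end{rem}

\end{document}
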